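\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}

\title{Gauss sums over thin subgroups of $\F_{p^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourgain and Glibichuk showed that a multiplicative subgroup of $\F_q$ which does not concentrate in a subfield is equidistributed once it has $q^{C/\log\log q}$ elements. We ask whether smaller subgroups are equidistributed, and answer yes in every fixed characteristic $p$. If $\Gamma$ meets each proper subfield in at most $q^{-\eps}|\Gamma|$ points, then every non-trivial additive character sum over $\Gamma$ is at most $2|\Gamma|q^{-c\eps^C}$, where $c$ and $C$ depend only on $p$. Earlier exponents were exponentially small in $1/\eps$. Cancellation therefore persists down to size $\exp((\log q)^{\kappa})$ for some $\kappa<1$, and an example shows that $\kappa$ cannot be less than $1/2$.
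\end{abstract}

\maketitle

\section{Introduction}

A central question about exponential sums is how small a multiplicative subgroup of a finite field can be while still looking uniform to every additive character. Let $p$ be prime, $q=p^n$ and $\chi(x)=e^{2\pi i\Tr(x)/p}$. For a subgroup $\Gamma\le\F_q^*$, put
$$\beta(\Gamma)=\max_{\xi\ne0}\frac1{|\Gamma|}\Big|\sum_{x\in\Gamma}\chi(\xi x)\Big|.$$
These Gauss sums control Waring's problem in $\F_q$, the spectrum of the Cayley graph generated by $\Gamma$, and the weights of irreducible cyclic codes. The classical bound $\beta(\Gamma)\le\sqrt q/|\Gamma|$ says nothing when $|\Gamma|\le\sqrt q$. In that range subfields are an obstruction, because a non-trivial character can be constant on one.

\begin{definition}
Let $n\ge2$ and $\eps>0$. A subgroup $\Gamma\le\F_q^*$ is \emph{$\eps$-generic} if $|\Gamma\cap L|\le q^{-\eps}|\Gamma|$ for every proper subfield $L$ of $\F_q$.
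\end{definition}

Taking $L=\F_p$ shows that $|\Gamma|\ge q^\eps$, so $\eps<1$. The basic result on small subgroups is due to Bourgain, Glibichuk and Konyagin \cite{BGK} for prime fields, and to Bourgain and Chang \cite{BC} in general.

\begin{theorem}[Bourgain, Glibichuk and Konyagin; Bourgain and Chang]
For every $\eps>0$ there is $\delta>0$ such that $\beta(\Gamma)=O_\eps(q^{-\delta})$ whenever $q$ is prime and $|\Gamma|\ge q^\eps$, or $n\ge2$ and $\Gamma$ is $\eps$-generic.
\end{theorem}

In the quantitative versions of this theorem, $\delta$ is exponentially small in $1/\eps$. They give $\beta(\Gamma)=o(1)$ down to
\begin{equation}\label{barrier}
|\Gamma|=q^{C/\log\log q}
\end{equation}
and no further. See \cite{Bo,Ga} for prime fields, and Bourgain and Glibichuk \cite{BGl} for arbitrary fields under a non-concentration hypothesis on subfields. To our knowledge, \eqref{barrier} has not been passed for general subgroups in any characteristic. The reason is that sum-product estimates gain a factor of only $|\Gamma|^c$ each time the number of summands is doubled.

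A different treatment of thin sets appears in the work of Bennett, Iosevich and Taylor \cite{BIT}, who find chains with prescribed gaps in subsets of $\mathbb R^d$ of dimension above $\frac{d+1}2$. They ask nothing of a measure except a ball condition. Their tool, due to Iosevich, Sawyer, Taylor and Uriarte-Tuero, is an $L^2$ estimate between two such measures, and they run it through an induction on the length of the chain. Our argument in $\F_q$ has a similar shape, with cosets of $\F_p$-subspaces playing the part of balls.

\subsection{Focus of this paper}

From now on, subspaces and dimensions are taken over $\F_p$. The main theorem replaces the exponential dependence on $1/\eps$ by a polynomial one.

\begin{theorem}\label{main}
For every prime $p$ there are $0<c\le1\le C$ such that, for all $n\ge2$ and $\eps>0$, every $\eps$-generic subgroup $\Gamma\le\F_q^*$ satisfies
$$\beta(\Gamma)\le 2q^{-c\eps^C}.$$
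\end{theorem}

Setting $\kappa=1-\frac1{2C}$ and $\eps=(\log q)^{\kappa-1}$ takes us past \eqref{barrier}.

\begin{corollary}\label{threshold}
For every prime $p$ there is $\kappa<1$ with the following property. If $n\ge2$ and $[\Gamma:\Gamma\cap L]\ge\exp((\log q)^\kappa)$ for every proper subfield $L$, then
$$\beta(\Gamma)\le2\exp\big(-c\sqrt{\log q}\big).$$
When $n$ is prime, it suffices that $|\Gamma|\ge(p-1)\exp((\log q)^\kappa)$.
\end{corollary}

The main step is a ball condition for subgroups. Its constants do not depend on $p$.

\begin{theorem}\label{ball}
Let $\Gamma\le\F_q^*$ be $\eps$-generic, with $\eps n\ge32$, and put $\theta=10^{-14}\eps^{13}$. Then
$$|\Gamma\cap(x+V)|\le q^{-\theta}|\Gamma|$$
for every $x\in\F_q$ and every subspace $V$ with $\codim V\ge\eps n/4$.
\end{theorem}

Theorem \ref{main} also has consequences for chains and for Waring's problem.

\begin{corollary}\label{chains}
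Let $\Gamma$ be $\eps$-generic, and let $c,C$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $E\subset\F_q$ and $|E|\ge16k^2q^{1-c\eps^C}$, then for any $g_1,\dots,g_k\in\F_q^*$ there are distinct $x^1,\dots,x^{k+1}\in E$ with $x^{i+1}-x^i\in g_i\Gamma$ for $1\le i\le k$.
\item Every element of $\F_q$ is a sum of $O_p(\eps^{-C})$ elements of $\Gamma$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{sharp}
Theorem \ref{main} is false with $C<2$, and Corollary \ref{threshold} is false with $\kappa<1/2$; see Section \ref{last}. Both statements thus have the correct shape, but we do not determine the best exponents. Our constants depend on $p$, and the problem for prime fields remains open.
\end{remark}

\subsection{Sources of the ideas}

Besides the iteration of \cite{BIT}, used for Corollary \ref{chains}(1), we borrow the following. The flattening of convolution powers follows Bourgain and Gamburd \cite{BGa}, and rests on the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}. Estimates like Theorem \ref{tool} below go by the name of approximate duality \cite{BZ,BLZ,BDL}. The versions in those papers reach only $\theta$ of order $1/\log n$, which is the range \eqref{barrier} again. Lemma \ref{invariant} combines the sampling argument of Croot and Sisask \cite{CS}, Topkis's comparison of maximizers \cite{To}, and the leave-one-out argument of learning theory \cite{BE}. The dichotomy in Lemma \ref{ring} is a standard sum-product device; see \cite{GK}.

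\section{Proof of Theorem \ref{main} and Theorem \ref{ball}}

For a function $g$ on $\F_q$, write $\widehat g(y)=\sum_xg(x)\chi(xy)$. The norms $\|\cdot\|_r$ refer to counting measure. For probability measures $\mu$ and $\nu$, Plancherel's identity gives
\begin{equation}\label{plancherel}
\|\widehat{f\mu}\|_{L^2(\nu)}^2\le q\,\|\mu\|_\infty\|\nu\|_\infty\|f\|_{L^2(\mu)}^2 .
\end{equation}
This is the counterpart of the two-measure estimate in \cite{BIT}, and like that estimate it is useful only when the measures are large enough.

Our strategy is to replace $\mu$ by $\mu^{*t}$, the law of the endpoint of a chain whose $t$ gaps are drawn from $\mu$. By induction on the length of the chain, we show that the exponent in the ball condition grows geometrically. A chain of polynomial length is then enough for \eqref{plancherel} to apply. The outcome is the following estimate.

\begin{theorem}\label{tool}
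For every prime $p$ there are $c,C>0$ with the following property. Let $0<\theta\le\rho\le1/4$, and let $\mu,\nu$ be probability measures on $\F_q$. Suppose that $\|\nu\|_\infty\le q^{-4\rho}$, and that $\mu(x+V)\le q^{-\theta}$ for all $x$ and all subspaces $V$ with $\codim V\ge\rho n$. Then for every $f$,
$$\|\widehat{f\mu}\|_{L^2(\nu)}\le2q^{-c\theta^C}\|f\|_{L^2(\mu)}.$$
\end{theorem}

It then remains to verify the ball condition for $\Gamma$, which is Theorem \ref{ball}. If $\Gamma$ concentrates on a subspace, we construct another subspace that is almost invariant under many elements of $\Gamma$. Those elements then turn out to lie in a proper subfield.

\begin{proof}[Proof of Theorem \ref{main}, given Theorems \ref{ball} and \ref{tool}]
If $\eps n<32$, then $q^{c\eps^C}\le p^{32c}\le2$ for small $c$, and the bound is trivial. Otherwise fix $\xi\ne0$, and let $\mu$ and $\nu$ be uniform on $\Gamma$ and $\xi\Gamma$. The hypotheses of Theorem \ref{tool} hold with $\rho=\eps/4$ and $\theta=10^{-14}\eps^{13}$. Since $\widehat\mu$ is constant on $\xi\Gamma$, taking $f=1$ gives
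$$|\widehat\mu(\xi)|=\|\widehat\mu\|_{L^2(\nu)}\le2q^{-c\theta^C}.$$
Renaming the constants completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{tool}}

We quote two results. Both concern non-empty finite subsets of an $\F_p$-vector space and a number $K\ge1$.

\begin{itemize}
\item \emph{Balog--Szemer\'edi--Gowers} \cite[Section 2.5]{TV}. If $s_1+s_2=s_3+s_4$ has at least $|S|^3/K$ solutions in $S$, then some $A\subset S$ satisfies $|A|\ge(2K)^{-O(1)}|S|$ and $|A+A|\le(2K)^{O(1)}|A|$.
\item \emph{Polynomial Freiman--Ruzsa} \cite[Theorem 1.1]{GGMT2}. If $|A+A|\le K|A|$, then $A$ is covered by $(2K)^{O(p^3)}$ cosets of a subspace $H$ with $|H|\le|A|$.
\end{itemize}

They combine in a standard way.

\begin{lemma}\label{structure}
There is $C_1=C_1(p)\ge1$ with the following property. Let $\sigma$ be a probability measure on a finite $\F_p$-vector space, and put $w=\|\sigma\|_2^2$ and $K=w/\|\sigma*\sigma\|_2^2$. Then there are a subspace $H$ and a point $x$ such that
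$$|H|\le(2K)^{C_1}/w,\qquad\sigma(x+H)\ge(2K)^{-C_1}.$$
\end{lemma}

\begin{proof}
Young's inequality gives $K\ge1$. Write $\sigma=\sigma_1+\sigma_2+\sigma_3$, where $\sigma_1$ is the restriction of $\sigma$ to $\{\sigma>10Kw\}$ and $\sigma_3$ is its restriction to $\{\sigma<w/(100K)\}$. Then $\|\sigma_1\|_1\le1/(10K)$ and $\|\sigma_3\|_2^2\le w/(100K)$. Hence $\|\sigma_1*\sigma\|_2$ and $\|\sigma_3*\sigma\|_2$ are both at most $\frac1{10}\sqrt{w/K}$. Since
$$0\le\sigma*\sigma-\sigma_2*\sigma_2\le2(\sigma_1+\sigma_3)*\sigma,$$
we obtain $\|\sigma_2*\sigma_2\|_2^2\ge w/(4K)$.

Let $S$ be the support of $\sigma_2$, and let $N$ be the number of solutions of $s_1+s_2=s_3+s_4$ in $S$. Then $|S|\le100K/w$ and $(10Kw)^4N\ge w/(4K)$. It follows that $N\ge(2K)^{-O(1)}|S|^3$. Since $N\le|S|^3$, it also follows that $|S|\ge(2K)^{-O(1)}/w$.

The two quoted theorems now give a subspace $H$ with $|H|\le100K/w$, one of whose cosets contains at least $(2K)^{-O_p(1)}/w$ points of $S$. Each of these points has mass at least $w/(100K)$.
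\end{proof}

Say that a probability measure $\sigma$ on $\F_q$ satisfies the \emph{ball condition} $\mathrm B(\theta,m)$ if
$$\sigma(x+V)\le p^{-\theta(\codim V-m)}\quad\text{for all $x$ and all subspaces $V$.}$$
The next lemma is the inductive step. What makes it efficient is that the condition is carried along for all subspaces at once.

\begin{lemma}\label{step}
Let $b=1/(2C_1)$ and $0<\theta<1$. If $\sigma$ satisfies $\mathrm B(\theta,m)$, then $\sigma^{*4}$ satisfies $\mathrm B(\theta',m+1/\theta)$, where $\theta'=\theta+b\theta(1-\theta)$.
\end{lemma}

\begin{proof}
Fix $V$ and put $P=p^{\codim V-m}$. Let $\bar\sigma$ be the image of $\sigma$ in $\F_q/V$, and apply Lemma \ref{structure} to $\bar\sigma$, obtaining $w$, $K$ and $H$. We have $w\le\|\bar\sigma\|_\infty\le P^{-\theta}$.

The preimage of $H$ has codimension $\codim V-\dim H$, so the ball condition gives
$$(2K)^{-C_1}\le(|H|/P)^\theta\le(2K)^{C_1}(wP)^{-\theta}.$$
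Thus $2K\ge(wP)^{b\theta}$. By Cauchy--Schwarz,
$$\|\bar\sigma^{*4}\|_\infty\le\|\bar\sigma*\bar\sigma\|_2^2=\frac wK\le2w^{1-b\theta}P^{-b\theta}\le2P^{-\theta'}.$$
As $2\le p^{\theta'/\theta}$, this is the required bound for the cosets of $V$.
\end{proof}

We can now prove Theorem \ref{tool}. Let $J$ be the least integer with $(1+b)^J\ge\theta^{-2}$, and let $t=4^J$. Then $J=O_p(1/\theta)$ and $t\le4\theta^{-O_p(1)}$. If $n<J/\theta^2$, then $\theta^3\log q=O_p(1)$. In that case the theorem follows, for $C\ge3$ and small $c$, from the trivial bound
\begin{equation}\label{trivial}
\|\widehat{f\mu}\|_{L^2(\nu)}\le\|f\|_{L^1(\mu)}.
\end{equation}
So assume that $n\ge J/\theta^2$, whence $J/\theta\le\rho n$.

The hypothesis on $\mu$ implies $\mathrm B(\theta,\rho n)$. Apply Lemma \ref{step} $J$ times. The exponents increase, so each step adds at most $1/\theta$ to $m$. Hence $\mu^{*t}$ satisfies $\mathrm B(\theta_J,2\rho n)$, where $\theta_J$ is the final exponent. At each step,
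$$\frac{\theta'}{1-\theta'}=\frac\theta{1-\theta}\Big(1+\frac b{1-b\theta}\Big)\ge(1+b)\frac\theta{1-\theta}.$$
Therefore $1-\theta_J\le(1+b)^{-J}/\theta\le\rho$. Taking $V=\{0\}$, we find that
$$\|\mu^{*t}\|_\infty\le q^{-(1-\rho)(1-2\rho)}\le q^{-1+3\rho}.$$

If $|f|\le1$, then $|(f\mu)^{*t}|\le\mu^{*t}$. Applying \eqref{plancherel} with $\mu^{*t}$ in place of $\mu$ gives
$$\int|\widehat{f\mu}|^{2t}\,d\nu=\big\|\widehat{(f\mu)^{*t}}\big\|_{L^2(\nu)}^2\le q\cdot q^{-1+3\rho}\cdot q^{-4\rho}=q^{-\rho}.$$
By H\"older's inequality, $f\mapsto\widehat{f\mu}$ has norm at most $q^{-\rho/(2t)}$ from $L^\infty(\mu)$ to $L^2(\nu)$. Riesz--Thorin interpolation with \eqref{trivial} bounds its norm from $L^2(\mu)$ to $L^2(\nu)$ by $q^{-\rho/(4t)}$. Since $\rho\ge\theta$ and $t\le4\theta^{-O_p(1)}$, Theorem \ref{tool} is proved.

\subsection{Proof of Theorem \ref{ball}}

For a subspace $U$ and $y\in\F_q$, measure the failure of invariance by
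$$\ell_U(y)=\dim(U+yU)-\dim U.$$
The proof needs two lemmas. The first produces an almost invariant subspace, and the second says that such a subspace is almost trivial.

\begin{lemma}\label{invariant}
Let $\Gamma\le\F_q^*$ and $0<\delta\le1$. Let $W$ be a subspace with $\dim W\le(1-\delta)n$ and $|\Gamma\cap W|=\alpha|\Gamma|>0$. Let $h$ be a positive integer such that $k=h^2\ge8/\delta$. Then there are a set $B\subset\Gamma$ with $|B|\ge\frac12\alpha^k|\Gamma|$ and a subspace $U$ such that
$$\ell_U(\gamma)\le\frac{48n}{\delta h}\quad\text{for all }\gamma\in B,$$
and
$$\log_p|B|-\frac{192n}{\delta^2k}\le\dim U\le\Big(1-\frac\delta2\Big)n.$$
\end{lemma}

\begin{lemma}\label{ring}
Let $0<\eps<1$. Suppose that $B\subset\F_q$ lies in no proper subfield and that $|B|\ge q^{\eps/2}$. If $U$ is a subspace with $\ell_U\le r$ on $B$, then
$$\min(\dim U,\codim U)\le1+64\eps^{-4}r.$$
\end{lemma}

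We first deduce Theorem \ref{ball} from them. Let $W$ be the span of $x$ and $V$, and let $\delta=\eps/8$. Since $\eps n\ge32$, we have $\codim W\ge\eps n/4-1\ge\delta n$. Put
$$\alpha=\frac{|\Gamma\cap W|}{|\Gamma|},\qquad h=\lceil10^6\eps^{-6}\rceil,\qquad k=h^2.$$

Suppose that $\alpha^k\ge2q^{-\eps/2}$, and take $B$ and $U$ from Lemma \ref{invariant}. Then $|B|\ge q^{-\eps/2}|\Gamma|\ge q^{\eps/2}$. As $\Gamma$ is $\eps$-generic, $B$ is too large to lie in a proper subfield. The choice of $h$ gives $\dim U\ge\eps n/4$, and we also have $\codim U\ge\eps n/16$. Lemma \ref{ring}, with $r=384n/(\eps h)$, now yields
$$\frac{\eps n}{16}\le1+\frac{24576\,n}{\eps^5h}\le1+\frac{\eps n}{40}.$$
This is impossible when $\eps n\ge32$.

Therefore $\alpha^k<2q^{-\eps/2}\le q^{-\eps/4}$. Since $k\le4\cdot10^{12}\eps^{-12}$, we conclude that $\alpha\le q^{-\theta}$. This proves Theorem \ref{ball}, subject to the two lemmas.

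\begin{proof}[Proof of Lemma \ref{invariant}]
\textbf{Maximizers.} Call a real function $\Phi$ on the subspaces of $\F_q$ \emph{supermodular} if
$$\Phi(X+X')+\Phi(X\cap X')\ge\Phi(X)+\Phi(X').$$
The sum of two maximizers of such a function is again a maximizer, so there is a largest one. We use the following comparison principle.

\smallskip
$(*)$ \emph{If $\Phi$ and $\Phi'$ are supermodular and $\Phi'-\Phi$ is non-decreasing under inclusion, then their largest maximizers satisfy $X\subset X'$.}
\smallskip

Indeed, $\Phi(X)\ge\Phi(X\cap X')$ implies $\Phi'(X)\ge\Phi'(X\cap X')$. Supermodularity then gives $\Phi'(X+X')\ge\Phi'(X')$, so $X+X'=X'$.

For $a=(a_1,\dots,a_k)\in\Gamma^k$ and $s\in\mathbb Z$, define
$$\Phi_{a,s}(X)=\sum_{i=1}^k\dim(a_iX\cap W)-s\dim X.$$
This is supermodular, because $(X\cap W')+(X'\cap W')\subset(X+X')\cap W'$ for every subspace $W'$. Let $M_s(a)$ be its maximum and $X_s(a)$ its largest maximizer. By $(*)$, $X_s(a)$ decreases as $s$ increases. For $\gamma\in\Gamma$ we have
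\begin{equation}\label{equivariant}
\Phi_{\gamma a,s}(X)=\Phi_{a,s}(\gamma X),\qquad M_s(\gamma a)=M_s(a).
\end{equation}

\medskip
\textbf{Choice of $s$ and $U$.} Let $A=\Gamma\cap W$, and let $\E$ denote the average over $a\in A^k$. The numbers $D_s=\E\dim X_s(a)$ are non-increasing and lie in $[0,n]$. Hence the non-negative quantities
$$\Delta_s=k(D_{s-1}-D_s)+h(D_{s-h}-D_{s+h})$$
have sum at most $kn+2h^2n=3kn$. The interval $[(1-\frac\delta2)k,(1-\frac\delta4)k]$ contains at least $\delta k/8$ integers. Fix one of them, $s$, for which $\Delta_s\le24n/\delta$.

Let $g(X)$ be the average of $\dim(yX\cap W)$ over $y\in A$. Choose $U$ to maximize
$$\E\,\Phi_{a,s}(X)=kg(X)-s\dim X,$$
and call the maximum $\overline M$. Testing with $X=\{0\}$ shows that $\overline M\ge0$. Thus $s\dim U\le k\dim W$, and so $\dim U\le(1-\frac\delta2)n$.

\medskip
\textbf{$U$ is nearly optimal for a typical tuple.} Let $R(a)=M_s(a)-\Phi_{a,s}(U)\ge0$. We claim that
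\begin{equation}\label{regret}
\E R\le k(D_{s-1}-D_s).
\end{equation}
For each $i$, let $X^i$ be the largest maximizer of the supermodular function
$$\Phi^i(X)=\sum_{j\ne i}\dim(a_jX\cap W)-(s-1)\dim X.$$
It does not depend on $a_i$. The difference $\Phi^i-\Phi_{a,s}$ is the dimension of the image of $a_iX$ in $\F_q/W$. The difference $\Phi_{a,s-1}-\Phi^i$ is $\dim(a_iX\cap W)$. Both are non-decreasing in $X$, so $(*)$ gives
$$X_s(a)\subset X^i\subset X_{s-1}(a).$$
Using the independence of $a_i$ and $X^i$, and then the definition of $\overline M$, we get
$$\E\dim(a_iX_s(a)\cap W)\le\E\,g(X^i)\le\frac{\overline M+s\,\E\dim X^i}k\le\frac{\overline M+sD_{s-1}}k.$$
Sum over $i$ and subtract $sD_s$. This gives $\E M_s\le\overline M+s(D_{s-1}-D_s)$, which proves \eqref{regret}.

\medskip
\textbf{Choice of $B$.} Put
$$Z(a)=R(a)+h\big(\dim X_{s-h}(a)-\dim X_{s+h}(a)\big),\qquad z=\frac{48n}\delta.$$
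Then $Z\ge R\ge0$, and $\E Z\le\Delta_s\le z/2$ by \eqref{regret}. Call a tuple \emph{good} if it lies in $A^k$ and has $Z\le z$. By Markov's inequality there are at least $\frac12|A|^k$ good tuples.

The diagonal action of $\Gamma$ on $\Gamma^k$ is free and has $|\Gamma|^{k-1}$ orbits. Some orbit therefore contains at least $\frac12\alpha^k|\Gamma|$ good tuples. Fix a good $a$ in that orbit, and let
$$B=\{\gamma\in\Gamma:\gamma a\text{ is good}\}.$$

\medskip
\textbf{Almost invariance.} Write $\Phi=\Phi_{a,s}$ and $M=M_s(a)$, and let $\gamma\in B$. By \eqref{equivariant}, $\Phi(U)=M-R(a)$ and $\Phi(\gamma U)=M-R(\gamma a)$. Hence
$$\Phi(U+\gamma U)+\Phi(U\cap\gamma U)\ge2M-R(a)-R(\gamma a).$$
On the other hand, $X_{s-h}(a)$ maximizes $\Phi+h\dim$, and $X_{s+h}(a)$ maximizes $\Phi-h\dim$. Therefore
\begin{align*}
\Phi(U+\gamma U)+h\dim(U+\gamma U)&\le M+h\dim X_{s-h}(a),\\
\Phi(U\cap\gamma U)-h\dim(U\cap\gamma U)&\le M-h\dim X_{s+h}(a).
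\end{align*}
Add these, and note that $\dim(U+\gamma U)-\dim(U\cap\gamma U)=2\ell_U(\gamma)$. We obtain
$$2h\,\ell_U(\gamma)\le Z(a)+R(\gamma a)\le2z,$$
which is the stated bound on $\ell_U$.

\medskip
\textbf{Lower bound on $\dim U$.} Let $X$ be the span of $B$. Since $a_iB\subset A\subset W$ for every $i$, we have $\Phi(X)=(k-s)\dim X$. Thus
$$(k-s)\dim U\ge\Phi(U)\ge M-z\ge(k-s)\log_p|B|-z.$$
Dividing by $k-s\ge\delta k/4$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ring}]
Write $\ell=\ell_U$. The number $\ell(y)$ is the rank of the map $U\to\F_q/U$ given by $u\mapsto yu$, so $\ell(y\pm y')\le\ell(y)+\ell(y')$. The inclusion $U+yy'U\subset U+y(U+y'U)$ gives $\ell(yy')\le\ell(y)+\ell(y')$. Also $\ell(1)=0$, and $\ell(y^{-1})=\ell(y)$ for $y\ne0$.

Let $Y_j=\{y:\ell(y)\le j\}$ for real $j\ge0$. We claim that either $Y_{4j}$ is a subfield or $|Y_{10j}|\ge|Y_j|^2$. If $Y_{8j}=Y_{4j}$, this set contains $1$ and is closed under addition and multiplication, so it is a subfield. Otherwise choose $\zeta\in Y_{8j}\setminus Y_{4j}$. The map $(u,v)\mapsto u+\zeta v$ sends $Y_j\times Y_j$ into $Y_{10j}$. It is injective, since a collision would give $\zeta=(u-u')/(v'-v)\in Y_{4j}$. This proves the claim.

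Let $I$ be the least integer with $2^I\eps/2>1$. Since $|Y_r|\ge q^{\eps/2}$, the second alternative cannot hold for all of $j=r,10r,\dots,10^{I-1}r$. So $Y_{4\cdot10^ir}$ is a subfield for some $0\le i\le I-1$. It contains $B$, and is therefore all of $\F_q$. As $10^{I-1}\le16^{I-1}\le(2/\eps)^4$, we get
$$\ell(y)\le64\eps^{-4}r\quad\text{for every }y\in\F_q.$$

Finally, the average of $|U\cap yU|$ over $y\ne0$ is
$$1+\frac{(|U|-1)^2}{q-1}\le2\max\Big(1,\frac{|U|^2}q\Big).$$
Some $y\ne0$ therefore has $\dim(U\cap yU)\le1+\max(0,2\dim U-n)$. For this $y$,
$$\ell(y)=\dim U-\dim(U\cap yU)\ge\min(\dim U,\codim U)-1.\qedhere$$
\end{proof}

\section{Chains and sharpness}\label{last}

\subsection{Proof of Corollary \ref{chains}}

Write $\beta=\beta(\Gamma)$. Theorem \ref{main} supplies the Fourier decay that the sphere supplies in \cite{BIT}, and we can iterate in the same way.

For (1), choose disjoint sets $E_1,\dots,E_{k+1}\subset E$ of a common size $N\ge|E|/(2k+2)$. Let $\mu_i$ be uniform on $E_i$, and define $T_i:L^2(\mu_i)\to L^2(\mu_{i+1})$ by
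$$T_if=\frac q{|\Gamma|}\,1_{g_i\Gamma}*(f\mu_i).$$
The function $\frac q{|\Gamma|}1_{g_i\Gamma}-1$ has Fourier transform bounded by $\beta q$. By Plancherel, $T_i$ differs from the averaging operator $f\mapsto\int f\,d\mu_i$ by an operator of norm at most $\beta q/N\le1/(2k)$. Expanding the composition,
$$\int T_k\cdots T_1(1)\,d\mu_{k+1}\ge2-\Big(1+\frac1{2k}\Big)^k>0.$$
So a chain with $x^i\in E_i$ exists. Its vertices are distinct because the sets $E_i$ are disjoint.

For (2), suppose first that $q^{c\eps^C}\ge4$, so that $\beta\le q^{-c\eps^C/2}$. Let $\mu$ be uniform on $\Gamma$, and let $t=\lceil2/(c\eps^C)\rceil$. Fourier inversion gives
$$q\,\mu^{*t}(x)\ge1-(q-1)\beta^t>0\quad\text{for every }x.$$
In the remaining case, $n=O_p(\eps^{-C})$. The span of $\Gamma$ is a subfield containing $\Gamma$, so it equals $\F_q$. Hence $\Gamma$ contains a basis, and $(p-1)n$ summands suffice.

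\subsection{Proof of Remark \ref{sharp}}

Take primes $a<b<2a$, put $n=ab$, and let $\Gamma=\F_{p^a}^*\cdot\F_{p^b}^*$. The proper subfields of $\F_q$ are $\F_p$, $\F_{p^a}$ and $\F_{p^b}$. Each meets $\Gamma$ in a subgroup of index at least $(p^a-1)/(p-1)\ge p^{a-1}$. So $\Gamma$ is $\eps$-generic with $\eps=(a-1)/n\ge1/(4a)$.

Multiplication identifies $\F_{p^a}\otimes_{\F_p}\F_{p^b}$ with $\F_q$. Given non-zero linear functionals $\lambda$ on $\F_{p^a}$ and $\lambda'$ on $\F_{p^b}$, there is therefore $\xi\ne0$ with $\Tr(\xi uv)=\lambda(u)\lambda'(v)$. If $u\in\F_{p^a}^*$ and $v\in\F_{p^b}^*$ are independent and uniform, then $uv$ is uniform on $\Gamma$. Writing $\tau=(p^{b-1}-1)/(p^b-1)$ for the probability that $\lambda'(v)=0$, we find that
$$\frac1{|\Gamma|}\sum_{x\in\Gamma}\chi(\xi x)=\tau-\frac{1-\tau}{p^a-1}\longrightarrow\frac1p\qquad(a\to\infty).$$
Thus $\beta(\Gamma)$ does not tend to zero. Yet $\eps^Cn\to\infty$ for every $C<2$, and $p^{a-1}\ge\exp((\log q)^\kappa)$ for every $\kappa<1/2$ once $a$ is large. This proves both assertions.

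\end{document}
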